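\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claimI}{Claim (I)}
\newtheorem*{claimII}{Claim (II)}
\newtheorem*{claimIII}{Claim (III)}
\newtheorem*{claimIV}{Claim (IV)}
\newenvironment{proofofclaim}{\par\noindent\emph{Proof of claim.}\hspace{0.5em}}{\hfill$\lozenge$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pdisc}{\operatorname{pdisc}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Dimension-Free Steinitz--Bergstr\"om Theorem\\ for Signed Series}
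\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Suppose that vectors $v_1,\ldots,v_n$ from an ellipsoid with semi-axes
$a_1\ge\dots\ge a_d$ are given in a fixed order. We want signs for which all partial sums
have small Euclidean norm. For the ball, the optimal bound $O(\sqrt d)$ was proved recently.
For a general ellipsoid that result gives $O(a_1\sqrt d)$, however short the other axes are.

We prove a bound that depends on neither $n$ nor $d$. It is a Lorentz quasi-norm of the
semi-axes, and it is $O_p(\|a\|_p)$ for every $p<2$. No such bound holds for $p>2$, so the
critical exponent is $2$. The endpoint bound $O(\|a\|_2)$ remains open.

The proof shortens the long axes in rounds. Weights obtained by duality tell us which vectors
may cancel which.

As applications, every null sequence in the Sobolev space $H^s(\mathbb T^r)$ can be signed to
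form an $L^2$-convergent series if and only if $s>r/2$, and vectors of norm at most $1$ within
distance $\eta$ of a $k$-dimensional subspace have worst-case prefix discrepancy
$\Theta(\sqrt k+\eta\sqrt d)$.
\end{abstract}

\section{Introduction}

Many rounding and ordering problems lead to the \emph{prefix discrepancy}
\[
 \pdisc(v_1,\ldots,v_n):=\min_{\chi\in\{\pm1\}^n}\ \max_{T\le n}\ \Big|\sum_{t\le T}\chi_tv_t\Big|
\]
of a sequence of vectors, where $|\cdot|$ is the Euclidean norm. We ask how large it can be
for arbitrarily long sequences from the ellipsoid
\[
 E(a):=\Big\{v\in\R^d:\ \sum_{i=1}^d v(i)^2/a_i^2\le1\Big\},\qquad a_1\ge\dots\ge a_d>0 .
\]
The $d$ semi-axes are orthogonal, so each of their signed sums has norm $\|a\|_2$. This is
a lower bound. For the ball it is tight up to a constant, by the recent Euclidean
Steinitz--Bergstr\"om theorem~\cite{OAI26}. It is natural to ask whether it is tight for
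all ellipsoids, and first of all, how fast the axes must decay for a bound that is free of the dimension.

For a concrete example take $a_i=i^{-\beta}$. Up to constants this is the unit ball of the
Sobolev space $H^\beta$ on the circle, cut off after $d$ frequencies and measured in $L^2$.
The lower bound stays bounded as $d\to\infty$ exactly when $\beta>1/2$, whereas the theorem
for the ball gives $O(\sqrt d)$ for every $\beta$. One could apply that theorem to each
group of axes of similar length, but every group would then ask for its own signs. We will
see that the lower bound is the truth for every $\beta\ne1/2$.

Our approach works in rounds, and each round halves the longest axes. Say there are $k$
of them. When $v_s$ arrives, we put it into a \emph{waiting set} and begin to cancel it by adding small
multiples of later vectors. If much more than $k$ vectors are waiting, then most of them have
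almost no component along the long axes. Those are \emph{released} into the next round,
which deals with a smaller ellipsoid. The price of a round is the sum of the $O(k)$ waiting
vectors. They behave like orthogonal vectors, so we pay $O(\sqrt k)$ times the length of the longest axis.

The difficulty is that vectors are not released in the order of their arrival. The next round
might cancel a vector with one that arrived earlier, whose coefficient is already fixed. To
avoid this we pass to a dual problem. It assigns a weight to each index and allows us to give up
on a small fraction of the total weight. We never cancel a vector with a heavier one, and whenever
we release a vector, no lighter vector stays behind. Together these two rules ensure that all cancellations, in
all rounds, respect the original order.

\subsection{Related work}

Dvoretzky and Hanani~\cite{DH47} showed that every null sequence of complex numbers can be
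signed so that its series converges. For any norm on $\R^d$, B\'ar\'any and Grinberg~\cite{BG81} keep the
signed partial sums of unit vectors below $2d$, by maintaining a set of at most $d$ undecided vectors.
Banaszczyk~\cite{Ban90} used estimates for pairs of ellipsoids to extend the Steinitz rearrangement
theorem to nuclear Fr\'echet spaces. He also showed that the Dvoretzky--Hanani property fails in every
metrizable locally convex space that is not nuclear~\cite{Ban93}.

Banaszczyk's Gaussian measure method~\cite{Ban98,Ban12} gives $O(\|a\|_2+a_1\sqrt{\log n})$ for
our problem. This is optimal for short sequences, but it says nothing about infinite ones.
See~\cite{DJJ26} for algorithmic bounds in the case of the ball. The conjecture that the term
with $n$ can be removed for the ball (see~\cite{BJMSS22}) was proved in~\cite{OAI26}. That proof
combines a linear feedback rule with Dirichlet eigenvalue estimates and the Gaussian correlation
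inequality. It builds on the solution of the Koml\'os problem by Guo, Fang and Lu~\cite{GFL26}, which was
simplified by Karingula and Lovett~\cite{KL26}.

We borrow several ideas from these papers. The recursion in Lemma~\ref{lem:dual} is
Banaszczyk's transform~\cite{Ban98}, written for functions. Lemma~\ref{lem:online} is proved by the
splitting argument of~\cite{KL26}; a related statement with adaptive shifts appears in~\cite{OAI26}.
Fisher information was brought to this subject by Smirnov and Vershynin~\cite{SV26}.
Cancellation by linear feedback, its energy inequality, and the use of arbitrary weights on the
indices come from~\cite{OAI26}. A similar feedback drives the self-balancing walk of~\cite{ALS21}.

\subsection*{Our contributions}

Let $k(r)$ be the number of semi-axes longer than $r$, and put
\begin{equation}\label{eq:L}
 \sigma_m:=2^{-m}\sqrt{k(2^{-m})}\quad(m\in\Z),\qquad
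 L(a):=\Big(\sum_{m\in\Z}\sigma_m^{1/13}\Big)^{13}.
\end{equation}
Our main theorem states that every sequence in $E(a)$ has prefix discrepancy $O(L(a))$.
For comparison, $\sum_m\sigma_m^2$ lies between $\frac13\|a\|_2^2$ and $\frac43\|a\|_2^2$. So the
theorem is tight whenever the $\sigma_m$ decay geometrically away from a bounded number of peaks.
This includes the ball, and the proof does not use the theorem of~\cite{OAI26}. We derive the following.
\begin{itemize}
\item The bound $O_p(\|a\|_p)$ holds for every $p<2$ and fails for every $p>2$. Hence every
operator in a Schatten class $S_p$ with $p<2$ maps null sequences to sequences that can be signed
to form a convergent series. For Sobolev embeddings into $L^2$ this gives a complete answer.
\item We determine the worst-case prefix discrepancy up to constants for $a_i=i^{-\beta}$ with
$\beta\neq1/2$, and for vectors close to a subspace.
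\end{itemize}
We do \emph{not} prove the bound $O(\|a\|_2)$ for all ellipsoids. It would amount to replacing the
exponent $1/13$ in~\eqref{eq:L} by $2$. We have not tried to optimize this exponent, and the
proof does not give an efficient algorithm.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:revisited} sets up the dual problem and a
balancing lemma for it. Section~\ref{sec:main} analyzes one round and proves the main theorem.
Sections~\ref{sec:series} and~\ref{sec:effective} contain the applications. The Appendix constructs
a density needed in Section~\ref{sec:revisited}.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes absolute constants that may change from line to line.
We write $\|A\|$ for the operator norm and $\|A\|_F$ for the Frobenius norm, so that
$\|AB\|_F\le\|A\|\,\|B\|_F$. If $\Pi$ is an orthogonal projection of rank $k$, then by Cauchy--Schwarz
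\begin{equation}\label{eq:head}
 \|\Pi H\|_F^2=\tr(\Pi HH^{\top})\le\sqrt k\,\|H^{\top}H\|_F .
\end{equation}
The empty sum counts as a prefix sum. For weights $w_s$ and a set $X$, let $w(X):=\sum_{s\in X}w_s$.
For a probability density $f$, its \emph{shift distance} is
$\Delta(f,u):=\frac12\int|f(x+u)-f(x)|\,dx$. We use three standard facts.
\begin{itemize}
\item \emph{Means:} The mean of a probability measure on $\R^n$ lies in the convex hull of every
set of full measure.
\item \emph{Minimax:} If $\cG$ is a convex set of affine functions on a compact interval, then
$\min_b\sup_{g\in\cG}g(b)=\sup_{g\in\cG}\min_b g(b)$.
\item \emph{Brascamp--Lieb inequality~\cite{BL76}:} A probability density of the form
$e^{-|x|^2/2}\varphi(x)$ with $\varphi$ log-concave has covariance matrix at most the identity.
\end{itemize}

\section{Vector balancing revisited}\label{sec:revisited}

We begin with the dual problem. A \emph{test} for $v_1,\ldots,v_n$ consists of a finite probability
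space with a filtration $\cF_0\subseteq\dots\subseteq\cF_n$, a random time $\tau\in\{0,\ldots,n\}$
and a random vector $p$ with $|p|\le1$. Given a test, define
\[
 \mu_t:=\E\big[\ip{p}{v_t}\mathbf 1_{\tau\ge t}\,\big|\,\cF_t\big],\qquad
 q_t:=\E|\mu_t|,\qquad q_t^-:=\E\big|\E[\mu_t\mid\cF_{t-1}]\big| .
\]
The numbers $q_t$ will be our weights.

\begin{lemma}\label{lem:dual}
$\pdisc(v_1,\ldots,v_n)$ is at most the supremum of $\sum_t(q_t-2q_t^-)$ over all tests.
\end{lemma}

\begin{proof}
Define convex functions by $\Phi_n(z):=|z|$ and
\[
 \Phi_{t-1}(z):=\max\Big\{|z|,\ \min_{|b|\le2}\ \max_{e=\pm1}\ \Phi_t\big(z+(b+e)v_t\big)\Big\}.
\]
For $|b|\le2$ the interval $[b-1,b+1]$ contains $1$ or $-1$. By convexity, every $z$ therefore has
a sign $\chi_t$ with $\Phi_t(z+\chi_tv_t)\le\Phi_{t-1}(z)$. Since $\Phi_t(z)\ge|z|$, we get
$\pdisc(v_1,\ldots,v_n)\le\Phi_0(0)$.

Let $\cG_t$ be the set of affine functions $z\mapsto\ip{\E p}{z}+\sum_{s>t}(q_s-2q_s^-)$ that arise
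from tests with $\tau\ge t$. It is convex, because we can choose between two tests with an
$\cF_0$-measurable coin. We show by backward induction that $\Phi_t\le\sup_{g\in\cG_t}g$; the case
$t=0$ is the lemma. Tests with $\tau=t$ and constant $p$ give $\sup_{g\in\cG_t}g(z)\ge|z|$. This
settles $t=n$ and the first term of the maximum.

By induction, the second term of $\Phi_{t-1}(z)$ is at most
\[
 \min_{|b|\le2}\ \sup_{\theta\in[0,1],\ g_\pm\in\cG_t}\
 \theta\,g_+\big(z+(b+1)v_t\big)+(1-\theta)\,g_-\big(z+(b-1)v_t\big).
\]
These functions of $b$ form a convex set, so we may exchange minimum and supremum.
Fix $\theta$ and $g_\pm$. Draw a sign $e$ with $\Pr[e=1]=\theta$ and run the test belonging to $g_e$.
Let $\cF_0,\ldots,\cF_{t-1}$ be trivial. From time $t$ on, reveal $e$ and follow the filtration of
the chosen test. In terms of this new test, the expression above equals
\[
 \ip{\E p}{z}+\sum_{s>t}(q_s-2q_s^-)+\E[e\mu_t]+b\,\E[\mu_t].
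\]
Here $\E[e\mu_t]\le q_t$ and $\min_{|b|\le 2}b\,\E[\mu_t]=-2q_t^-$. So the minimum over $b$ is at most
$g(z)$ for some $g\in\cG_{t-1}$.
\end{proof}

To bound the value of a test, we will choose coefficients one at a time, correlated with the signs of
the $\mu_t$, while keeping many linear images of the coefficient vector small. Call a finite family $\cA$
of matrices with $n$ columns \emph{admissible} if
\[
 \|A\|_F\le1\quad\text{for all }A\in\cA,\qquad \sum_{A\in\cA}|Ae_s|^2\le1\quad\text{for all }s .
\]

\begin{lemma}\label{lem:density}
There is an absolute constant $C_1$ such that for every admissible $\cA$ there is an even probability density $f$ on
$\R^n$, with finite mean, that satisfies $\Delta(f,\frac92e_s)\le\frac19$ for all $s$ and vanishes outside
$\{x: |Ax|\le C_1\ \forall A\in\cA\}$.
\end{lemma}

The density is a Gaussian with one smooth cutoff for each matrix; see Appendix~\ref{sec:appendix}.

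\begin{lemma}\label{lem:online}
For every admissible $\cA$ there are functions $b_s=b_s(x_1,\ldots,x_{s-1})\in[-\frac54,\frac54]$ such that
every $x\in\R^n$ with $|x_s-b_s|\le1$ for all $s$ satisfies $|Ax|\le C_1$ for all $A\in\cA$.
\end{lemma}

\begin{proof}
We prove the following by induction on $j$, for all $l\ge0$ at once. Let $f$ be a probability density on
$\R^n\times\{0,1\}^l$ with mean $\nu$ and with $\Delta(f,\frac92e_s)\le\frac19$ for $s\le j$. Then there are
$b_1,\ldots,b_j$ as in the statement which guarantee $\nu+\sum_{s\le j}x_se_s\in\conv\{f>0\}$.
The lemma is the case $j=n$, $l=0$, with $f$ from Lemma~\ref{lem:density}.

For $j=0$ this is the fact on means. For $j\geq1$ let $u:=\frac94e_j$ and add one more bit:
\[
 f'(y,0):=\tfrac12\max\{f(y+u),f(y-u)\},\qquad f'(y,1):=\tfrac12\min\{f(y+u),f(y-u)\}.
\]
This is a density with mean $(\nu,\beta)$, where $\beta=\frac12(1-\Delta(f,2u))\ge\frac49$. Sorting
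two pairs of numbers does not increase their $\ell_1$-distance, so the shift distances of $f'$ are at most those of $f$.

By induction, $(\nu+\sum_{s<j}x_se_s,\beta)$ is a convex combination of points of $\{f'>0\}$. The points
with last bit $1$ have total coefficient $\beta$. Move each point with last bit $0$ by $u$ or $-u$ into
$\{f>0\}$. This moves the combination by $b_je_j$ for some $|b_j|\le\frac94(1-\beta)\le\frac54$. A point with last bit
$1$ can be moved in either direction, or be split between the two. These points can thus contribute any
multiple of $e_j$ of size at most $\frac94\beta$, and $\frac94\beta\ge1$.
\end{proof}

\section{The main theorem}\label{sec:main}

The next lemma describes one round. It replaces the vectors $v_s$ by vectors $g_s$, in a new order, that
are almost orthogonal to a given subspace. The matrix $U$ translates coefficients for the new
sequence into coefficients for the old one.

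\begin{lemma}\label{lem:round}
Let $(J,<)$ be a finite ordered set. For $s\in J$, let $v_s$ be a vector of norm at most $1$ in a Euclidean
space, and let $w_s\in 2^{\Z}$. Let $\Pi$ be an orthogonal projection of rank $k\ge1$, and let
$0<\delta\le\frac12$. Then there are a set $J'\subseteq J$ with a linear order $\prec$, vectors $(g_s)_{s\in J'}$, a matrix
$U\in\R^{J\times J'}$ and a finite family $\cA$ of matrices with columns indexed by $J'$ such that:
\begin{enumerate}
\item[(A)] $w(J\setminus J')\le\delta\,w(J)$. Moreover $|g_s|\le1$ and $|\Pi g_s|\le\delta$ for all $s\in J'$.
\item[(B)] If $U_{ts}\ne0$, then $s\le t$ and $w_s\ge w_t$. If $s\prec t$ and $w_s\ge w_t$, then $s<t$.
\item[(C)] $\|U\|\le1+\delta$, and $|Ue_s-e_s|\le\delta$ for all $s\in J'$.
\item[(D)] $\|A\|_F\le1$ for all $A\in\cA$. For every $\xi\in\R^{J'}$ we have $\sum_{A\in\cA}|A\xi|^2\le3|\xi|^2$, and
every prefix sum of $((U\xi)_tv_t)_{t\in J}$ is within distance
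\[
 C\delta^{-11}\sqrt k\,\max_{A\in\cA}|A\xi|
\]
of a $\prec$-prefix sum of $(\xi_sg_s)_{s\in J'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say $J=\{1,\ldots,n\}$, and put $\alpha:=\delta^2/400$. The indices of weight $w$ form \emph{class} $w$.
The strength with which $t$ cancels $s$ is
\[
 \gamma_{ts}:=\begin{cases}1&\text{if }w_t=w_s,\\ \alpha\,(w_t/w_s)^{1/4}&\text{if }w_t<w_s,\\ 0&\text{if }w_t>w_s.\end{cases}
\]
The \emph{remainder} $h_{s,t}$ of $v_s$ at time $t$ is defined by $h_{s,s}:=v_s$, $\ell_{ss}:=1$ and
\[
 \ell_{ts}:=-\alpha\gamma_{ts}\ip{v_t}{h_{s,t-1}},\qquad h_{s,t}:=h_{s,t-1}+\ell_{ts}v_t\qquad(t>s).
\]
For $t<s$ both $\ell_{ts}$ and $h_{s,t}$ are zero. Let $\kappa_{ts}:=\ell_{ts}^2/\gamma_{ts}$. Here and below we read $0/0$ as $0$.

Let $\xi$ be supported on one class, and write $\gamma_t$ for the common value of $\gamma_{ts}$ on that class.
Put $y_t:=\sum_s\xi_sh_{s,t}$ and $c_t:=\sum_s\ell_{ts}\xi_s$. Then
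\begin{equation}\label{eq:rec}
 c_t=\xi_t-\alpha\gamma_t\ip{v_t}{y_{t-1}},\qquad y_t=y_{t-1}+c_tv_t .
\end{equation}
If $\gamma_t=0$, then $c_t=0$. Otherwise, since $\xi_t\ne0$ only when $\gamma_t=1$,
\[
 \alpha|y_t|^2-\alpha|y_{t-1}|^2\le\frac{2c_t(\xi_t-c_t)}{\gamma_t}+\alpha c_t^2
 \le\xi_t^2-(1-\alpha)\frac{c_t^2}{\gamma_t}.
\]
Summing over $t\le T$ gives the energy inequality
\begin{equation}\label{eq:energy}
 \alpha|y_T|^2+(1-\alpha)\sum_{t\le T}\frac{c_t^2}{\gamma_t}\le|\xi|^2 .
\end{equation}
In particular, the remainders of one class at any fixed time form a matrix of norm at most $\alpha^{-1/2}$.
Taking $\xi=e_s$ and summing only over $t>s$, we also get
\begin{equation}\label{eq:single}
 |h_{s,T}|\le1,\qquad \sum_{t>s}\kappa_{ts}\le2\alpha,\qquad \sum_t\kappa_{ts}\le2 .
\end{equation}

Call an index $s$ \emph{quiet} if
\begin{equation}\label{eq:quiet}
 \sum_{t:\,w_t>w_s}(w_t/w_s)^{1/4}\ip{v_t}{h_{s,t}}^2\le\alpha^{-2}.
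\end{equation}
Call it \emph{large} at time $T$ if $|\Pi h_{s,T}|>\delta$. We maintain a waiting set $P$, initially empty. Let $P_w$
be its part in class $w$, and let $n_w:=|P_w|$. For $P_w\neq\emptyset$, at time $T$, let $I_w:=\{\min P_w,\ldots,T\}$.
We say that $P_w$ is \emph{calm} if
\begin{equation}\label{eq:calm}
 \sum_{t\in I_w}\ \sum_{s:\,w_s>w}(w_s/w)^{3/4}\kappa_{ts}\le\alpha^{-2}n_w .
\end{equation}
Let $N:=\lceil C_2\delta^{-16}k\rceil$ for a large absolute constant $C_2$. For $T=1,\ldots,n$ we do the following.
\begin{enumerate}
\item[(1)] If $T$ is quiet, add it to $P$. Otherwise \emph{discard} it.
\item[(2)] Remove every nonempty $P_w$ that is not calm from $P$, and discard its members.
\item[(3)] If $|P|>N$, choose $\lambda>0$ such that the large members of $X:=\{s\in P:w_s\le\lambda\}$ have total weight
less than $\frac\delta2w(X)$. Remove $X$ from $P$ and discard its large members. \emph{Release} each other member $s$,
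with $\rho(s):=T$ and $g_s:=h_{s,T}$.
\end{enumerate}
Indices that are still waiting at the end are released with $\rho(s):=n+1$ and $g_s:=0$.
Let $J'$ be the set of released indices. Order it by $\rho$, breaking ties by the original order; this is $\prec$.
Set $U_{ts}:=\ell_{ts}$ for $t\le\rho(s)$, and $U_{ts}:=0$ otherwise.

We first show that different classes in the waiting set are almost orthogonal. Fix a time $T$ and consider the
moment after step~(2) or after step~(3). All waiting indices are then quiet, and all nonempty $P_w$ are calm.
Take two nonempty sets $P_w,P_{w'}$ with $D:=w/w'>1$, and vectors $\xi\in\R^{P_w}$, $\xi'\in\R^{P_{w'}}$.
Define $\gamma_t,c_t,y_t$ from $\xi$ as above, and $\gamma'_t,c'_t,y'_t$ from $\xi'$. Let $O$ be the matrix given by
\[
 (O\xi)_t:=c_t/\sqrt{\gamma_t}\qquad(t\in I_{w'},\ w_t\le w).
\]

\begin{claimI}
We have $\|O\|\le2$ and $\|O\|_F^2\le\alpha^{-2}D^{-3/4}n_{w'}$. There are matrices $Z_1,Z_2$ such that, for all $\xi$ and $\xi'$,
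$\ip{y_T}{y'_T}=\ip{O\xi}{(Z_1+Z_2)\xi'}$ and
\begin{equation}\label{eq:Z}
 \|Z_1\|\le C\alpha^{-3/2}D^{1/8},\qquad
 |Z_2\xi'|^2\le D^{-1/4}\sum_{t\le T:\ w_t>w'}(w_t/w')^{1/4}\ip{v_t}{y'_t}^2 .
\end{equation}
\end{claimI}

\begin{proofofclaim}
The bounds on $O$ follow from~\eqref{eq:energy} and from~\eqref{eq:calm} for $P_{w'}$. Since $y'_t=0$ before $I_{w'}$,
\[
 \ip{y_T}{y'_T}=\sum_{t\in I_{w'}}\big(c_t\ip{v_t}{y'_t}+c'_t\ip{v_t}{y_{t-1}}\big).
\]
The terms with $w_t>w$ vanish. If $c'_t\ne0$, then $w_t\le w'<w$, so that
$\ip{v_t}{y_{t-1}}=-c_t/(\alpha\gamma_t)$ by~\eqref{eq:rec}. Hence the sum equals $\ip{O\xi}{Z\xi'}$, where
\[
 (Z\xi')_t:=\sqrt{\gamma_t}\,\ip{v_t}{y'_t}-\frac{c'_t}{\alpha\sqrt{\gamma_t}} .
\]
Write $Z=Z_1+Z_2$, where $Z_1$ keeps the rows with $w_t\le w'$ and $Z_2$ keeps the others.

In the rows of $Z_2$ we have $c'_t=0$ and $\gamma_t\le D^{-1/4}(w_t/w')^{1/4}$, which gives the second bound in~\eqref{eq:Z}.
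In the rows of $Z_1$ we have $\alpha D^{-1/4}\gamma'_t\le\gamma_t\le\gamma'_t$. Also
$|\ip{v_t}{y'_t}|\le|\xi'_t-c'_t|/(\alpha\gamma'_t)+|c'_t|$ by~\eqref{eq:rec}. Therefore
\[
 |(Z_1\xi')_t|\le\frac{|\xi'_t|}{\alpha}+\Big(\frac2\alpha+\frac{D^{1/8}}{\alpha^{3/2}}\Big)\frac{|c'_t|}{\sqrt{\gamma'_t}},
\]
and~\eqref{eq:energy} gives the first bound.
\end{proofofclaim}

\begin{claimII}
The threshold $\lambda$ in step~(3) exists. After step~(3) we always have $|P|\le N$.
\end{claimII}

\begin{proofofclaim}
Let $H$ have the columns $h_{s,T}$ for $s\in P$, and split $H^\top H$ into blocks by class. By~\eqref{eq:energy}
and~\eqref{eq:single}, the diagonal block of class $w$ has Frobenius norm at most $\sqrt{n_w/\alpha}$.
For $w>w'$, quietness and~\eqref{eq:Z} give $\|Z_2\|_F^2\le\alpha^{-2}D^{-1/4}n_{w'}$. So the block $(w,w')$
has Frobenius norm at most
\[
 \|O\|_F\|Z_1\|+\|O\|\,\|Z_2\|_F\le C\alpha^{-5/2}D^{-1/8}\sqrt{n_{w'}} .
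\]
As $D$ runs through powers of $2$, we obtain $\|H^\top H\|_F\le C\alpha^{-5/2}\sqrt{|P|}$. By~\eqref{eq:head}, the number of
large members of $P$ is at most $C\delta^{-7}\sqrt{k|P|}$. For $|P|>N$ this is less than $\frac\delta2|P|$, provided that
$C_2$ is large enough.

Every set $Y$ of indices satisfies
\[
 |Y|=\int_0^\infty w(\{s\in Y:w_s\le\lambda\})\,\frac{d\lambda}{\lambda^2}.
\]
Comparing the integrands for $P$ and for its set of large members yields the desired $\lambda$. The inequality in step~(3) is strict,
so $X\ne\emptyset$. Since $P$ grows by at most one index at a time, we get $|P|\le N$ by induction on $T$.
\end{proofofclaim}

A \emph{batch} is a maximal set of released indices with the same weight and the same value of $\rho$.
Its \emph{lifetime} runs from its first member to that value. A release empties the class, so two batches of the same class have disjoint lifetimes.

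\begin{claimIII}
Properties (A), (B) and (C) hold.
\end{claimIII}

\begin{proofofclaim}
By~\eqref{eq:energy}, the sum of $\ip{v_t}{h_{s,t}}^2$ over the indices $s$ of one class is at most $1/\alpha$.
So the weight discarded in step~(1) is at most
\[
 \alpha^2\sum_t\ \sum_{w<w_t}w\,(w_t/w)^{1/4}\cdot\frac1\alpha\le2\alpha\,w(J).
\]
For a fixed class, the intervals $I_w$ that cause a discard in step~(2) are disjoint. By~\eqref{eq:single},
the weight discarded in that step is at most
\[
 \alpha^2\sum_s\ \sum_{w<w_s}w\,(w_s/w)^{3/4}\cdot2\le11\alpha^2w(J).
\]
Step~(3) discards at most $\frac\delta2w(J)$. The total is at most $\delta w(J)$. The bounds on $g_s$ hold
by~\eqref{eq:single} and by construction. This proves (A).

The first part of (B) is immediate. For the second, let $s\prec t$ and $w_s\ge w_t$, and suppose that $t<s$.
Then $\rho(s)<\rho(t)$ by the rule for ties. So $t$ is waiting when $s$ is released. Since $w_t\le w_s$, it leaves together
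with $s$, a contradiction.

For (C), the column bound follows from~\eqref{eq:single}, as $\ell_{ts}^2\le\kappa_{ts}$. Let $U^{(j)}$ keep the entries of $U$ with
$w_t=2^{-j}w_s$. Different batches use disjoint rows of $U^{(j)}$. Applying~\eqref{eq:energy} to each batch gives
\[
 \|U\|\le\sum_{j\ge0}\|U^{(j)}\|\le\frac{1+\sqrt\alpha\sum_{j\ge1}2^{-j/8}}{\sqrt{1-\alpha}}
 \le\frac{1+12\sqrt\alpha}{\sqrt{1-\alpha}}\le1+\delta .
\]
\end{proofofclaim}

It remains to define $\cA$. For each batch $B$, say of class $w$, we include the following matrices. All of them
act only on the coordinates in $B$.
\begin{enumerate}
\item[(i)] The coordinate functionals $\xi\mapsto\xi_s$ for $s\in B$.
\item[(ii)] Let $O_B$ have the entries $\ell_{ts}/\sqrt{\gamma_{ts}}$ for $w_t\le w$ and $s\in B$. Then $\|O_B\|\le2$
by~\eqref{eq:energy}. Cut its rows into consecutive blocks, closing a block as soon as its squared Frobenius norm reaches $1$.
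This squared norm is then at most $5$. Include each block, divided by $3$.
\item[(iii)] Let $F_B$ have the entries $(w_t/w)^{1/8}\ip{v_t}{h_{s,t}}$ for $w_t>w$ and $s\in B$. Its columns have norm at most
$1/\alpha$ by~\eqref{eq:quiet}. Cut its columns into consecutive groups of sizes $2^0,2^1,2^2,\ldots$, where the last group may be incomplete.
Include group $i$, multiplied by $\alpha2^{-i/2}$.
\end{enumerate}
Each of these matrices has Frobenius norm at most $1$, and each of the three types contributes at most $|\xi|^2$ to $\sum_A|A\xi|^2$.
By the definition of $U$,
\[
 \sum_{t\le T}(U\xi)_tv_t=\sum_{s\in J':\ \rho(s)\le T}\xi_sg_s+\sum_{s\in J':\ s\le T<\rho(s)}\xi_sh_{s,T}.
\]
The first sum on the right is a $\prec$-prefix sum. So (D) follows from the last claim, by homogeneity.

\begin{claimIV}
If $|A\xi|\le1$ for all $A\in\cA$, then the second sum has norm at most $C\delta^{-11}\sqrt k$.
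\end{claimIV}

\begin{proofofclaim}
Extend $\xi$ by zero to $J$, and let $P$ be the waiting set after step~(3) at time $T$. Let $\xi^w$ be the restriction of $\xi$ to $P_w$, and let
$y^w:=\sum_{s\in P_w}\xi_sh_{s,T}$. We have to bound $|\sum_wy^w|$. By (i) we have $|\xi^w|^2\le n_w$, and hence
$|y^w|^2\le n_w/\alpha$.

If $P_w\cap J'$ is nonempty, then it consists of the members $s\le T$ of a single batch. The later members of that batch do not affect
the rows $t\le T$ of the matrices in (ii) and (iii). Consider two such classes $w>w'$, with batches $B$ and $B'$, and apply
Claim~(I) to $\xi^w$ and $\xi^{w'}$.

Put $\omega:=\|O\|_F^2\le\alpha^{-2}D^{-3/4}n_{w'}$. The interval $I_{w'}$ meets at most $\omega+2$ of the blocks of $O_B$. Thus
$|O\xi^w|^2\le\min\{\omega n_w,\ 9(\omega+2)\}$. Use the first bound if $\omega\le D^{-3/8}$. Otherwise use the second, which is then at most
$27D^{3/8}\omega$. In both cases
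\[
 |O\xi^w|^2\le27\alpha^{-2}D^{-3/8}(n_w+n_{w'}).
\]
Next, only the groups of $F_{B'}$ with $2^i\le n_{w'}$ can be nonzero in a row $t\le T$. So~\eqref{eq:Z} and (iii) give
\[
 |Z_2\xi^{w'}|\le\sum_{2^i\le n_{w'}}\frac{2^{i/2}}{\alpha}\le\frac{4\sqrt{n_{w'}}}{\alpha},\qquad
 |Z_1\xi^{w'}|\le C\alpha^{-3/2}D^{1/8}\sqrt{n_{w'}} .
\]
Altogether $|\ip{y^w}{y^{w'}}|\le C\alpha^{-5/2}D^{-1/16}(n_w+n_{w'})$. Summing over all pairs of classes, we get
$|\sum_wy^w|^2\le C\alpha^{-5/2}N\le C\delta^{-21}k$.
\end{proofofclaim}

All four properties are now established.
\end{proof}

We can now iterate. Rounds that contribute little to the error are run with a small $\delta$, so that the losses
from all rounds are summable.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n$ and $d$ and all $v_1,\ldots,v_n\in E(a)$,
\[
 \pdisc(v_1,\ldots,v_n)\le C\,L(a),
\]
where $L(a)$ is defined in~\eqref{eq:L}.
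\end{theorem}

\begin{proof}
After scaling by a power of $2$ we have $\frac12<a_1\le1$. Then $\sigma_m>0$ exactly for $m\ge1$. Let
$\varepsilon\le\frac1{100}$ be a small absolute constant, and put
\[
 \delta_m:=\varepsilon\,\big(\sigma_{m+1}/L(a)\big)^{1/13}\quad(m\ge0),\qquad\text{so that}\quad\sum_{m\ge0}\delta_m=\varepsilon .
\]
Fix a test. By Lemma~\ref{lem:dual} it suffices to show that $\sum_t(q_t-2q_t^-)\le C L(a)$. Let $J_0:=\{t:q_t>0\}$ and
$Q:=\sum_tq_t$. For $t\in J_0$ choose $w_t\in2^\Z$ with $w_t\le q_t<2w_t$.

\medskip\noindent\emph{The rounds.}
Round $m$ works with the Euclidean norm
\[
 |v|_m^2:=\prod_{l<m}(1+3\delta_l^2)^{-1}\cdot\sum_{i=1}^d\frac{v(i)^2}{\min\{a_i,2^{-m}\}^2}
\]
and with the projection $\Pi_m$ onto the coordinates $i$ that have $a_i>2^{-m-1}$. This projection is orthogonal for $|\cdot|_m$, and it has rank
$k(2^{-m-1})$. Note that $|v_t|_0\le1$ and $|v|\le2^{1-m}|v|_m$. From $m$ to $m+1$ only the denominators of the coordinates kept by $\Pi_m$
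change, each by a factor of at most $4$. Hence $|g|_m\le1$ and $|\Pi_mg|_m\le\delta_m$ imply $|g|_{m+1}\le1$.

We may therefore apply Lemma~\ref{lem:round} for $m=0,\ldots,M-1$, with $\Pi_m$ and $\delta_m$. We start with $(v_t)_{t\in J_0}$, and each later round
receives the ordered output of the round before. The weights never change. Choose $M$ so large that $n2^{-M}\le L(a)$. We obtain sets
$J_0\supseteq\dots\supseteq J_M$, matrices $U_m\in\R^{J_m\times J_{m+1}}$ and families $\cA_m$. By (A),
\begin{equation}\label{eq:lost}
 \sum_{t\notin J_M}q_t\le2\varepsilon Q .
\end{equation}
Let $V_m:=U_m\cdots U_{M-1}$, with $V_M$ the identity. Let $R$ be the matrix with columns $V_0e_s-e_s$ for $s\in J_M$. By (C), every product
of consecutive matrices $U_m$ has norm at most $e^\varepsilon\le2$. Hence
\[
 |Re_s|=\Big|\sum_{m<M}U_0\cdots U_{m-1}(U_me_s-e_s)\Big|\le2\varepsilon .
\]
Suppose that $(U_m)_{ts}\ne0$ with $s\neq t$. Then $w_s\ge w_t$, and $s$ precedes $t$ in the order of $J_m$. Applying the second part of (B)
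$m$ times shows that $s<t$ in the original order. Consequently
\begin{equation}\label{eq:causal}
 (V_0)_{ts}\ne0\quad\Longrightarrow\quad s\le t\ \text{ and }\ w_s\ge w_t .
\end{equation}
Let $R_t$ be row $t$ of $R$, and let $r_t:=\max\{2\varepsilon,|R_t|\}$. By~\eqref{eq:causal},
$\sum_tw_t|R_t|^2\le\sum_sw_s|Re_s|^2\le4\varepsilon^2w(J_0)$. So by Cauchy--Schwarz
\begin{equation}\label{eq:rows}
 \sum_{t\in J_0}q_tr_t\le8\varepsilon Q .
\end{equation}

\medskip\noindent\emph{The coefficients.}
Consider the matrices $\frac12\delta_mAV_{m+1}$ for $m<M$ and $A\in\cA_m$, together with the rows $R_t/(2r_t)$ for $t\in J_0$.
Each has Frobenius norm at most $1$. For a fixed column, their squared norms add up to at most $3\sum_m\delta_m^2+\frac14\le1$.
So this family is admissible.

Take the functions $b_s$ of Lemma~\ref{lem:online}, with $J_M$ in its \emph{original} order. Define random variables
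\[
 x_s:=b_s+\operatorname{sign}(\mu_s)\quad(s\in J_M),\qquad z:=V_0x .
\]
Then $b_s$ is $\cF_{s-1}$-measurable and $x_s$ is $\cF_s$-measurable. By~\eqref{eq:causal}, $z_t$ is $\cF_t$-measurable. Therefore
\[
 S:=\sum_{t\in J_0}\E[z_t\mu_t]=\E\Big\langle p,\sum_{t\in J_0,\ t\le\tau}z_tv_t\Big\rangle .
\]
We estimate $S$ from both sides.

For the upper bound, Lemma~\ref{lem:online} gives $|AV_{m+1}x|\le2C_1/\delta_m$ for all $A\in\cA_m$. Apply (D) in each round, with
$\xi=V_{m+1}x$. The vectors that leave the last round have norm at most $2^{1-M}$, and $|x_s|\le\frac94$. So every prefix sum of $(z_tv_t)$ has norm at most
\[
 C\sum_{m<M}\delta_m^{-12}\,2^{-m}\sqrt{k(2^{-m-1})}+Cn2^{-M}\le C\sum_{m\ge0}\delta_m^{-12}\sigma_{m+1}+CL(a)\le C\varepsilon^{-12}L(a).
\]
Since $|p|\le1$, the same bound holds for $S$.

For the lower bound, $\E[x_s\mu_s]\ge q_s-\frac54q_s^-$ for $s\in J_M$, and $|R_tx|\le2C_1r_t$ by Lemma~\ref{lem:online}. With~\eqref{eq:lost}
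and~\eqref{eq:rows} this gives
\[
 S\ge\sum_{t=1}^n\Big(q_t-\frac54q_t^-\Big)-(2+16C_1)\,\varepsilon Q\ge\frac58\sum_{t=1}^n(q_t-2q_t^-),
\]
once we fix $\varepsilon$ with $(2+16C_1)\varepsilon\le\frac38$. The two estimates together prove the theorem.
\end{proof}

\section{Application: Signed Series in Hilbert Space}\label{sec:series}

Let $K:H\to H'$ be a compact operator between real Hilbert spaces. It belongs to the \emph{Schatten class} $S_p$ if its singular values are in $\ell_p$,
and $\|K\|_{S_p}$ denotes their $\ell_p$-norm. We say that $K$ has the \emph{sign property} if for every null sequence $(u_t)$ in $H$ there are signs
for which $\sum_t\chi_tKu_t$ converges.

\begin{theorem}\label{thm:schatten}
Let $0<p<2$ and $K\in S_p$. For every finite or infinite sequence $(u_t)$ in the unit ball of $H$ there are signs with
\[
 \sup_T\Big|\sum_{t\le T}\chi_tKu_t\Big|\le C_p\|K\|_{S_p},
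\]
and $K$ has the sign property. If $K\notin S_2$, then there is a null sequence for which every choice of signs gives unbounded partial sums.
\end{theorem}

\begin{proof}
We have $k(r)\le(\|a\|_p/r)^p$, and $k(r)=0$ for $r\ge\|a\|_p$. So the nonzero $\sigma_m$ satisfy
$\sigma_m\le\|a\|_p\,(2^{-m}/\|a\|_p)^{1-p/2}$ with $2^{-m}<\|a\|_p$. Summing a geometric series gives $L(a)\le C_p\|a\|_p$.

For a finite sequence, restrict $K$ to the span of the $u_t$. The image of the unit ball is an ellipsoid whose semi-axes are dominated by the
singular values of $K$, so Theorem~\ref{thm:main} applies. Infinite sequences follow by compactness of $\{\pm1\}^{\mathbb N}$.

Now let $u_t\to0$. After a finite initial part, cut the sequence into consecutive finite blocks such that block $j$ has all norms at most $2^{-j}$.
Sign each block separately. The partial sums within block $j$ have norm $O(2^{-j})$, so the series is Cauchy.

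Finally let $K\notin S_2$, with singular values $a_i$ and right singular vectors $f_i$. Choose $\lambda_i\to0$ with $\sum_i\lambda_i^2a_i^2=\infty$, and
let $u_i:=\lambda_if_i$. The vectors $Ku_i$ are orthogonal, so all signed partial sums tend to infinity in norm.
\end{proof}

For the Sobolev spaces $H^s(\mathbb T^r)$ on the $r$-dimensional torus no case is left open.

\begin{corollary}
Let $s>0$. Every null sequence in $H^s(\mathbb T^r)$ can be signed so that its series converges in $L^2(\mathbb T^r)$ if and only if $s>r/2$.
\end{corollary}

\begin{proof}
In the Fourier basis, the embedding $H^s\to L^2$ is diagonal with entries $(1+|\nu|^2)^{-s/2}$ for $\nu\in\Z^r$. It lies in $S_p$ exactly when $sp>r$.
For $s>r/2$ this holds for some $p<2$, and for $s\le r/2$ it fails for $p=2$.
\end{proof}

\section{Application: Vectors of Low Effective Dimension}\label{sec:effective}

In finite dimension, let $\pdisc(a)$ be the supremum of the prefix discrepancy over all finite sequences in $E(a)$. Recall that
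$\pdisc(a)\ge\|a\|_2$.

\begin{theorem}\label{thm:effective}
The following bounds hold in every dimension $d$.
\begin{enumerate}
\item[(a)] If $k\geq 1$ semi-axes equal $1$ and the others equal $\eta\le1$, then $\pdisc(a)=\Theta(\sqrt k+\eta\sqrt d)$.
\item[(b)] If $a_i=i^{-\beta}$, then $\pdisc(a)=\Theta_\beta(d^{1/2-\beta})$ for $0<\beta<\frac12$, and $\pdisc(a)=\Theta_\beta(1)$ for $\beta>\frac12$.
\item[(c)] For every ellipsoid, $\pdisc(a)\le C\|a\|_2\log^{13}\big(2a_1\sqrt d/\|a\|_2\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are $\|a\|_2$. For the upper bounds we estimate $L(a)$, writing $r=2^{-m}$.

In (a) we have $\sigma_m\le r\sqrt k\,\mathbf 1_{r<1}+r\sqrt d\,\mathbf 1_{r<\eta}$. These are two geometric sequences, whose largest terms are at most $\sqrt k$ and $\eta\sqrt d$.

In (b), for $\beta<\frac12$, we have $\sigma_m\le\min\{r\sqrt d,\ r^{1-1/(2\beta)}\}$. This bound equals $d^{1/2-\beta}$ at $r=d^{-\beta}$ and decays geometrically on both sides.
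For $\beta>\frac12$ use Theorem~\ref{thm:schatten} with $1/\beta<p<2$.

In (c) we have $\sigma_m\le\min\{\|a\|_2,\ r\sqrt d\}$, and $\sigma_m=0$ for $r\ge a_1$. There are $O(\log(2a_1\sqrt d/\|a\|_2))$ values of $m$ with
$\|a\|_2/\sqrt d\le r<a_1$. The remaining terms decay geometrically.
\end{proof}

Part (a) covers all vectors of norm at most $1$ within distance $\eta$ of a $k$-dimensional subspace. Indeed, after a rotation, this set contains $E(a)$ and is
contained in $\sqrt2\,E(a)$. The simplest case that we leave open is $a_i=i^{-1/2}$, where the lower bound is of order $\sqrt{\log d}$ and ours is $O(\log^{13}d)$.

\appendix

\section*{Appendix}

\section{Proof of Lemma~\ref{lem:density}}\label{sec:appendix}

Let $\psi(r):=\big(1-(r-2)_+^3\big)_+^3$ for $r\ge0$. This function is nonincreasing, log-concave and twice continuously differentiable.
It equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. The functions $\psi'$, $\psi''$ and $(\psi')^2/\psi$ are bounded.

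For $A\in\cA$ let $\varphi_A(x):=\psi(|Ax|)$. It is even, log-concave and twice continuously differentiable. Where $|Ax|\ge2$, the first two derivatives of
$x\mapsto|Ax|$ in direction $e_s$ are bounded by $|Ae_s|$ and $\frac12|Ae_s|^2$. So wherever $\varphi_A>0$,
\begin{equation}\label{eq:cutoff}
 \varphi_A\cdot\partial_s^2(-\log\varphi_A)=\frac{(\partial_s\varphi_A)^2}{\varphi_A}-\partial_s^2\varphi_A\le C|Ae_s|^2 .
\end{equation}

Let $f_0$ be the probability density proportional to $e^{-|x|^2/2}\prod_{A\in\cA}\varphi_A(x)$. Let $f_A$ be the probability density obtained by
omitting the factor $\varphi_A$. It is even, so the Brascamp--Lieb inequality gives $\int|Ax|^2f_A\le\|A\|_F^2\le1$. By Markov's inequality,
$\int\varphi_Af_A\ge\frac34$. Therefore $f_0\le\frac43\varphi_Af_A$.

The density $f_0$ is twice continuously differentiable, and it decays rapidly together with its derivatives. Hence $\int\partial_s^2f_0=0$.
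Integrating over $\{f_0>0\}$ and using~\eqref{eq:cutoff}, we obtain
\[
 \int\frac{(\partial_sf_0)^2}{f_0}=\int f_0\cdot\partial_s^2(-\log f_0)
 =1+\sum_{A\in\cA}\int f_0\cdot\partial_s^2(-\log\varphi_A)\le1+C\sum_{A\in\cA}|Ae_s|^2\le C .
\]
By Cauchy--Schwarz, $\Delta(f_0,he_s)\le\frac h2\int|\partial_sf_0|\le Ch$ for all $h>0$. Dilate $f_0$ by a sufficiently large absolute
constant $\Lambda$. The resulting density $f$ has $\Delta(f,\frac92e_s)\le\frac19$ for all $s$. It vanishes unless $|Ax|\le3\Lambda$ for all
$A\in\cA$, so we may take $C_1:=3\Lambda$. \qed

\end{document}
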